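\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem*{onebis}{Theorem 1 bis}

\def\CC{\mathbb C}\def\PP{\mathbb P}\def\DD{\mathbb D}
\def\cO{\mathcal O}\def\Gr{\mathcal Gr}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fa{\mathfrak a}\def\fb{\mathfrak b}
\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fs{\mathfrak s}\def\fu{\mathfrak u}
\def\ev{\mathrm{ev}}\def\one{\mathbf 1}\def\ot{\otimes}\def\ra{\rightarrow}
\def\pD{{}^p\!D^{\le 0}}

\begin{document}

\title{Quantum intersection cohomology and the Satake isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the quantum Satake theorem of Golyshev and Manivel from minuscule Grassmannians to all spherical Schubert varieties $X_\lambda$ of types $A$, $D$, $E$. Quantum multiplication by a primitive class is defined on $IH(X_\lambda)$ by counting rational curves in the singular variety itself. It involves no choice of virtual class: lines have the expected dimension, and in higher degree the integrand is zero. It agrees with the action of the centralizer of Kostant's cyclic element exactly when the families of lines are counted with signs that alternate along the Dynkin diagram. This answers a question of Golyshev and Manivel, positively with the signs and negatively without them. We also prove the equivariant statement, and a quantum Chevalley formula in the remaining types, where the full statement is shown to fail.
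\end{abstract}

\maketitle

\section{Motivations}

\subsection{The minuscule case.}
The geometric Satake correspondence makes the intersection cohomology of a Schubert variety $X_\lambda$, in the affine Grassmannian of a simple group $G$, into the irreducible module $V_\lambda$ over the dual Lie algebra $\fg^L$. Ginzburg \cite{Gi} showed that the hyperplane class acts by a regular nilpotent element $x$, and that the primitive classes act by its centralizer.

If $G$ is simply laced and $\lambda$ is minuscule, $X_\lambda$ is smooth. Golyshev and Manivel \cite[Theorem 1]{GM} proved that the quantum product then replaces $x$ by Kostant's cyclic element, and the centralizer of the former by that of the latter. Lam and Templier \cite{LT} identified the quantum connection of a minuscule variety, also equivariantly, with the connection of Frenkel and Gross \cite{FG}. Equivariant versions for ordinary Grassmannians appear in \cite{CV,KV}. These results concern finitely many varieties for each group, and none for $E_8$.

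\subsection{Problem.}
It is asked in \cite[1.9]{GM} whether the theorem survives for non-minuscule $\lambda$. Specifically, for the general linear group, is the quantum intersection cohomology of $X_\lambda$ the Schur functor $S^\lambda$ of the quantum connection of projective space? Finding a definition is part of the question; see also \cite[7.5.4]{CDG}.

\subsection{Curves on a singular variety.}
There are two difficulties. Spaces of stable maps to $X_\lambda$ may have excess dimension, and the usual construction of a virtual class requires a smooth target. Moreover, intersection cohomology classes do not pull back canonically to ordinary classes. We allow \emph{every} possible way of integrating over the spaces of stable maps, and show that for primitive classes the result is always the same.

The answer has a feature which is almost invisible in the minuscule case. The lines of $X_\lambda$ form several families, indexed by nodes of the Dynkin diagram. To obtain the cyclic element one must give opposite signs to adjacent nodes.

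\subsection{Review of the Satake isomorphism.}\label{review}
Let $G$ be a simple adjoint complex group, with Lie algebra $\fg$, Borel subgroup $B$, maximal torus $T\subset B$ and simple roots $\beta_1,\dots,\beta_r$. The simple roots of $\fg^L=\fn^-\oplus\fh\oplus\fn$ are the $\alpha_i=\beta_i^\vee$. Its fundamental weights are denoted by $\omega_i$, and its Chevalley generators by $E_i,H_i,F_i$. We write $|\mu|$ for the height of a weight $\mu$. Let $\psi$ be the coroot of the highest root of $G$, and $h$ the \emph{dual} Coxeter number of $G$. Then $|\psi|=h-1$. We put $N=2h-2$.

Let $\Gr=G((t))/G[[t]]$, with base point $o$. The orbit $\Gr_\lambda=G[[t]]t^\lambda$ has dimension $2|\lambda|$ and closure $X_\lambda$. Degrees of curves are measured by the class $\eta$ of the very ample generator of the Picard group of each component. We identify $\Gr$ with the topological group of based polynomial loops in a maximal compact subgroup. Left translations are then algebraic automorphisms. Two points $L,L'$ have \emph{relative position} $\nu$ if $L^{-1}L'\in\Gr_\nu$.

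Complexes on $\Gr$ will have compact support and be constructible with respect to the orbits. We write $H(A)$ for hypercohomology and $A*C=\mathrm{mult}_*(A\boxtimes C)$ for convolution. We use the following results of \cite{Gi} and \cite[\S\S 3--7]{MV}; see \cite[\S 2]{YZ} for the comparison of the topological and algebraic settings.

\begin{enumerate}
\item[(S1)] Convolution preserves perverse sheaves, hence also $\pD$. The chains $L_0,\dots,L_k$ with $L_{i-1}^{-1}L_i\in X_{\mu_i}$, whose ends are fixed and have relative position $\nu$, form a variety of dimension at most $|\mu_1+\dots+\mu_k-\nu|$. Hence the pairs in $\Gr_{\mu_1}\times\Gr_{\mu_2}$ of relative position $\nu$ form a variety of dimension at most $|\mu_1+\mu_2+\nu|$.
\item[(S2)] For perverse $A$ the space $H(A)$ is functorially a $\fg^L$-module, and $H(IC_\lambda)=V_\lambda$. The K\"unneth isomorphism $H(A*C)=H(A)\ot H(C)$ is $\fg^L$-linear. A vector of weight $\nu$ has degree $2|\nu|$. It restricts to zero on the closure of $B_u((t))t^{\nu'}$ for any other $\nu'$ of the same height, where $B_u$ is the unipotent radical of $B$.
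\item[(S3)] The class $\eta$ acts by $x=E_1+\dots+E_r$. Each $y$ in the centralizer $\fa$ of $x$ is the action of a unique class $p_y\in H^*(\Gr)$ which is primitive, in the sense that $\mathrm{mult}^*p_y=p_y\ot1+1\ot p_y$.
\end{enumerate}

Thus the point class $v_\lambda\in IH(X_\lambda)$ is a highest weight vector, and the unit $\one$ is a lowest weight vector. This convention is opposite to that of \cite{GM}.

\section{Statement of the main theorem}

Fix a dominant $\lambda=\sum\lambda_i\omega_i\ne0$. Put $X=X_\lambda$ and $n=\dim X$.

\subsection{Integrals.}\label{integrals}
Let $W$ be a compact space with two maps $\ev_1,\ev_2$ to $\Gr$, and let $A,A'$ be complexes. An \emph{integral of degree $m$} on $W$ is a linear form on
$$H^m(W,\ev_1^*A\ot\ev_2^*A'),$$
extended by zero to the other degrees. We abbreviate $\ev_1^*a$ and $\ev_2^*b$ to $a_1$ and $b_2$.

For $e\ge1$ let $M_e=\overline M_{0,2}(X,e)$ be the space of two-pointed stable maps of genus zero and degree $e$. The open orbit has first Chern class $h\eta$, so the expected dimension of $M_e$ is $v_e=n+eh-1$. Put
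$$m_e=2v_e-2n=2(eh-1)=eN+2(e-1).$$
Take $A=A'=IC_\lambda$. Through the morphism $\CC_X[n]\ra IC_\lambda$, an integral of degree $m_e$ on $M_e$ defines a class in $H_{2v_e}(M_e)$. We say that it \emph{lifts} this class.

Every algebraic class has a lift, by an argument going back to \cite{BBFGK}. Choose a projective resolution $\hat X\ra X$. By the decomposition theorem, the pull-back of $IC_\lambda$ has a morphism to $\CC_{\hat X}[n]$ which is the identity on a dense open set. An algebraic class on $M_e$ is the push-forward of a class on $M_e\times_{X^2}\hat X^2$, and one integrates over the latter.

For $p\in H^{2d}(X)$, let $\tau(p)\in H^{2d-2}(M_e)$ be the integral of $p$ along the universal curve. When $X$ is smooth, the three-point invariant $\langle a,p,b\rangle_e$ is the integral of $a_1\tau(p)b_2$ over the virtual class.

\subsection{The quantum product.}
Let $I$ be the set of nodes $i$ for which $\beta_i$ is long. In types $A$, $D$, $E$ this means all nodes.

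\begin{prop}\label{lines}
We have $\dim M_1\le v_1$. The scheme $M_1$ has one component $M^i$ of dimension $v_1$ for each $i\in I$ with $\lambda_i>0$, and its multiplicity is $\lambda_i$.
\end{prop}

Attach a parameter $q_i\in\CC$ to each of these families. Let $\int_1$ be any lift of the weighted fundamental class $\sum q_i\lambda_i[M^i]$. For $e\ge2$ let $\int_e$ be an \emph{arbitrary} integral of degree $m_e$ on $M_e$. It stands for a lift of a virtual class, weighted by the quantum parameters in any manner. Using the intersection pairing, define an operator $p\,\star$ on $IH(X)$ by
$$(p\star a,b)=(pa,b)+\sum_{e\ge1}\int_e a_1\,\tau(p)\,b_2 .$$
The sum is finite for degree reasons. For minuscule $\lambda$ and the usual virtual classes, this is the usual quantum product.

\subsection{The cyclic element.}
Choose signs $\epsilon_i=\pm1$, $i\in I$, which are opposite on adjacent nodes. Suppose that $G$ is simply laced, so that $\psi$ is the highest root of $\fg^L$. Let $E_{-\psi}$ be a lowest root vector, and put
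$$x_q=x+qE_{-\psi}.$$
By Kostant \cite{Ko}, for $q\ne0$ the centralizer $\fa_q$ of $x_q$ is a Cartan subalgebra, and the projection to $\fn$ maps it isomorphically onto $\fa$. As in \cite{GM}, we denote the inverse by $\pi_q$.

\begin{theo}\label{main}
Let $G$ be of type $A$, $D$ or $E$. There is a normalization of $E_{-\psi}$ for which the following holds for every $\lambda\neq0$.
\begin{enumerate}
\item For $y\in\fa$, the operator $p_y\,\star$ does not depend on the choice of the integrals. Curves of degree $e\ge2$ contribute zero.
\item If $q_i=\epsilon_iq$ for all $i$, then $p_y\,\star$ is the action of $\pi_q(y)$ on $IH(X_\lambda)=V_\lambda$. In particular $\eta\,\star$ is the action of $x_q$.
\item Conversely, if $\eta\,\star$ is the action of an element of $\fg^L$, then there is a $q$ such that $q_i=\epsilon_iq$ whenever $\lambda_i>0$.
\end{enumerate}
\end{theo}

A minuscule variety has a single family of lines, and we recover \cite[Theorem 1]{GM}, with a uniform proof. For the Grassmannian $G(l,r+1)$ the sign is the familiar $(-1)^{l-1}$.

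Let $QIH(X_\lambda)$ be the connection $q\frac d{dq}+\eta\,\star$ on the trivial bundle with fibre $IH(X_\lambda)$, where $q_i=\epsilon_iq$. The next statement follows at once.

\begin{coro}
In types $A$, $D$, $E$, the connection $QIH(X_\lambda)$ is the Frenkel--Gross connection $q\frac d{dq}+x_q$ in the representation $V_\lambda$. In type $A_r$, with $\epsilon_1=1$ and $\lambda$ viewed as a partition,
$$QIH(X_\lambda)\simeq S^\lambda\, QH(\PP^r).$$
\end{coro}

For example, the rank $248$ connection for $E_8$ is the quantum connection of the cone over the adjoint variety. Without the signs the last isomorphism is false already for $r=2$, as we show in \ref{unsigned}.

\subsection{An explicit form.}
Let $\fm=IH(X_\psi)=V_\psi$, with zero weight space $\fm_0$. In \ref{forms} we define linear forms $\ell_i$ on $\fm_0$, for $i\in I$, which do not depend on $\lambda$. Let $h_0$ be the Coxeter number of $G$.

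\begin{onebis}
Let $G$ be any simple group, and let $y\in\fa$ have height $d<2h-h_0$. This is no restriction in types $A$, $D$, $E$, and it allows $y=x$ in all types. For all choices of the $q_i$ and of the integrals,
$$p_y\star v=yv+\Phi(v\ot z).$$
Here $z\in\fm$ is the unique vector of height $d-h$ with $xz=y\one$, and $\Phi:V_\lambda\ot\fm\ra V_\lambda$ is the unique $\fg^L$-linear map such that
\begin{equation}\label{hw}
\Phi(v_\lambda\ot w)=\sum_{i\in I}q_i\lambda_i\ell_i(w)\,v_\lambda\qquad(w\in\fm_0).
\end{equation}
\end{onebis}

Section \ref{equiv} gives the equivariant version of Theorem \ref{main}. Section \ref{twisted} interprets Theorem 1 bis in the other types, and \ref{counter} shows that the bound on $d$ cannot be dropped there. We make no claim about non-primitive classes, or about a ring structure on $IH(X_\lambda)$.

\section{Lines in Schubert varieties}

\subsection{The cone $X_\psi$.}
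Let $Y\subset\PP\fg$ be the orbit of the long root vectors. It has dimension $2h-3$. For $[v]\in Y$ the closure of $s\mapsto\exp(sv/t)o$ is a line. It is well known that these lines sweep out $X_\psi$, which is the projective cone over $Y$ in $\PP(\CC\oplus\fg)$, with vertex $o$. We identify $Y$ with the hyperplane section at infinity. The class of a long root vector $v_\beta$ is then the point $t^{-\beta^\vee}$.

For a long positive root $\beta$, the Schubert variety $Y_\beta=\overline{B[v_\beta]}$ has dimension $h-1-|\beta^\vee|$. We put $Y_i=Y_{\beta_i}$.

\begin{lemm}\label{position}
Two points joined by a chain of rational curves of total degree at most $e$ have relative position $\le e\psi$. In particular, the lines through $o$ are the rulings of $X_\psi$.
\end{lemm}

\begin{proof}
We degenerate to invariant curves, as in \cite{FW,MM}. After a translation, the points are $o$ and $t^\nu$ with $\nu$ dominant. The stable maps of a given degree from $o$ to $t^\nu$, inside a large Schubert variety, form a projective scheme. If it is not empty, it has a point fixed by $T$ and by loop rotation. So we may assume that the chain consists of invariant curves.

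These are the root curves \cite[12.1.7]{Ku}. Each joins some $t^\mu$ to some $t^{\mu+k\gamma^\vee}$, with $\gamma$ a root and $k>0$. Its degree is $k$ if $\gamma$ is long, and $2k$ or $3k$ otherwise. A long coroot is a sum of two short ones. Hence $\nu$ is a sum of at most $e$ short coroots, each of which is $\le\psi$.
\end{proof}

\subsection{Proof of Proposition \ref{lines}.}
The scheme $M_1$ is a $\PP^1\times\PP^1$-bundle over the Hilbert scheme of lines. The locus of distinct marked points is dense and injects into $X\times X$. By (S1), its part over $\Gr_{\mu_1}\times\Gr_{\mu_2}$ has dimension at most $|\mu_1+\mu_2+\psi|$. This is less than $v_1$ unless $\mu_1=\mu_2=\lambda$, when it equals $v_1$.

Over $\Gr_\lambda$ the map $\ev_1$ is a homogeneous fibration with connected isotropy group. Its fibre is a $\PP^1$-bundle over the scheme $F$ of lines through $o$ in $X'=t^{-\lambda}X$. So we must find the components of $F$ of dimension $h-2$, and their multiplicities.

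The variety $X'$ is $B$-stable and smooth at $o$, with tangent space
\begin{equation}\label{tangent}
T_oX'=\bigoplus_\gamma\ \bigoplus_{1\le k\le\langle\lambda,\gamma\rangle}t^{-k}\fg_\gamma .
\end{equation}
Let $\fu$ be the sum of the $\fg_\gamma$ with $\langle\lambda,\gamma\rangle>0$. If the ruling defined by $v$ lies in $X'$, then $v\in\fu$. Conversely, if $v\in\fu$ then $t^\lambda\exp(sv/t)t^{-\lambda}\in G[[t]]$, so the ruling lies in $X'$. Thus $F$ is supported on the union of the $Y_\beta$ with $\langle\lambda,\beta\rangle>0$. Its components of dimension $h-2$ are the $Y_i$ with $i\in I$ and $\lambda_i>0$. For lines in Schubert varieties of finite-dimensional flag varieties, a similar description is in \cite{BK}.

To compute the multiplicity, put $\beta=\beta_i$ and let $\Gamma$ be the ruling defined by $v_\beta$. We first deform $\Gamma$ inside $\Gr$, keeping it through $o$. It is an orbit of the $SL_2$ generated by $t^{-1}v_\beta$ and $tv_{-\beta}$. The tangent sheaf of $\Gr$ along $\Gamma$ is the homogeneous sheaf with fibre $\fg[t^{\pm1}]/\fg[t]$. Decompose $\fg[t^{\pm1}]$ under this $SL_2$. The summands meeting $\fg[t]$ in a proper nonzero subspace are:
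\begin{itemize}
\item $\langle t^{-1}v_\beta,\beta^\vee,tv_{-\beta}\rangle$, which contributes $T_\Gamma=\cO(2)$;
\item $\langle t^{-2}v_\beta,t^{-1}\beta^\vee,v_{-\beta}\rangle$, which contributes $\cO(1)^{2}$;
\item $\langle t^{-1}v_\gamma,v_{\gamma-\beta}\rangle$, for the $2h-4$ roots with $\langle\gamma,\beta^\vee\rangle=1$, each of which contributes $\cO(1)$.
\end{itemize}
The other summands contribute trivial bundles. So the first order deformations of $\Gamma$ through $o$ form a space of dimension $2h-2$.

Over an Artin ring, $t\mapsto t-c$ defines an automorphism of $\Gr$ for any nilpotent $c$. We obtain a family of lines
$$s\longmapsto\exp\big(sv/(t-c)\big)o,$$
with tangent direction $\sum_{k\ge1}c^{k-1}t^{-k}v$ at $o$. Its base is the completion of $Y\times\mathbb A^1$ at $([v_\beta],0)$, which is formally smooth of dimension $2h-2$. The tangent direction shows that the Kodaira--Spencer map is injective, hence bijective. The family is therefore universal.

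If a member lies in $X'$, then (\ref{tangent}) gives $v\in\fu$ and $c^{\lambda_i}=0$, because the $v_\beta$-coordinate of $v$ is a unit. Since $\beta$ is simple, $[\fg,v_\beta]\cap\fu=[\fb,v_\beta]$. So near $[v_\beta]$ the scheme $Y\cap\PP\fu$ is the smooth orbit $B[v_\beta]$. Conversely, suppose that $[v]$ lies in this orbit and $c^{\lambda_i}=0$. Using $B$ we may take $v=v_\beta$. Then $t^{\lambda_i}/(t-c)$ is a polynomial in $t$, so the line lies in $X'$. Hence $F$ is formally isomorphic at $\Gamma$ to $B[v_\beta]\times\operatorname{Spec}\CC[c]/(c^{\lambda_i})$. \qed

\subsection{The forms $\ell_i$.}\label{forms}
Let $\pi:\tilde X\ra Y$ be the family of rulings. The map $\ev:\tilde X\ra X_\psi$ is the blow-up of the vertex. Using the decomposition theorem, fix a morphism
\begin{equation}\label{split}
\ev^*IC_\psi\ra\CC_{\tilde X}[N]
\end{equation}
which is the identity off the exceptional divisor. It induces a map $w\mapsto\tilde w$ from $\fm$ to $H^*(\tilde X)$. For $i\in I$ and $w\in\fm_0$ put
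$$\ell_i(w)=\int_{\pi^{-1}Y_i}\tilde w .$$
Since $\ev^*\eta$ is the class of the section at infinity, $\ell_i(xw)=\int_{Y_i}w$ for $w$ of height $-1$.

\begin{lemm}\label{signs}
The form $\ell_i$ is nonzero and vanishes on $x\fm_{-\alpha_j}$ for $j\ne i$. If $i,j\in I$ are adjacent, then $\ell_i$ and $\ell_j$ agree on $x^2\fm_{-\alpha_i-\alpha_j}$.
\end{lemm}

\begin{proof}
We have $\ell_i(x^{h-1}\one)=\deg Y_i\neq0$. The variety $Y_\beta$ lies in the closure of $B_u((t))t^{-\beta^\vee}$. By (S2), $\int_{Y_\beta}$ vanishes on all weight spaces except $\fm_{-\beta^\vee}$. This proves the first assertion. By Chevalley's formula, $Y_{\beta_i+\beta_j}$ has coefficient one in both $\eta\cap[Y_i]$ and $\eta\cap[Y_j]$. So for $w\in\fm_{-\alpha_i-\alpha_j}$, both $\ell_i(x^2w)$ and $\ell_j(x^2w)$ are equal to the integral of $w$ over $Y_{\beta_i+\beta_j}$.
\end{proof}

Suppose that $G$ is simply laced, and choose an isomorphism of modules $\fm\simeq\fg^L$. Since $[x,F_j]=H_j$, the lemma gives $\ell_i=c_i\omega_i$ with $c_i\ne0$. For adjacent nodes,
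$$[x,[x,[F_i,F_j]]]=H_j-H_i,$$
so $c_j=-c_i$. This is the origin of the signs. We rescale the isomorphism so that
\begin{equation}\label{elli}
\ell_i=\epsilon_i\omega_i,
\end{equation}
and we define $E_{-\psi}$ as the image of $\one$.

\subsection{The vector $z$.}\label{vector}
Let $G$ be arbitrary again, let $y\in\fa$ have height $d<h$, and put $p=p_y$. Let $\tau_Y=\pi_*\ev^*p\in H^{2d-2}(Y)$. The class $\ev^*p$ vanishes on the exceptional section of the $\PP^1$-bundle $\tilde X$. Therefore
$$\ev^*p=\ev^*\eta\cdot\pi^*\tau_Y .$$
The vertex is an isolated singularity and its complement retracts onto $Y$. So $IH^k(X_\psi)\ra H^k(Y)$ is bijective for $k<N$ and injective for $k=N$. Let $z\in IH^{2d-2}(X_\psi)$ be the class restricting to $\tau_Y$. It has height $d-h$, and restricting the last identity to $Y$ gives
\begin{equation}\label{thom}
xz=y\one .
\end{equation}
This characterizes $z$, since $x$ is injective in negative heights.

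\section{The contribution of lines}

In this section and the next, $p=p_y$ and $z$ are as in \ref{vector}.

\subsection{Transport along a curve.}
Let $f,g:W\ra\Gr$ be continuous maps and put $\delta=f^{-1}g$. Suppose given a complex $C$ and a morphism $\delta^*C\ra\CC_W[k]$. Pulling back the adjunction morphism $\mathrm{mult}^*(A*C)\ra A\boxtimes C$ by $(f,\delta)$, we get
\begin{equation}\label{transport}
g^*(A*C)\ra f^*A[k],\qquad g^*(a\ot c)\mapsto f^*a\cdot\delta^*c .
\end{equation}
We use this in two situations.
\begin{itemize}
\item If $\delta(W)\subset X_{j\psi}$, we take $C_j=\CC_{X_{j\psi}}[jN]$, which lies in $\pD$, and $k=jN$.
\item If $W$ carries a family of lines with marked points $f$ and $g$, translation by $f^{-1}$ lifts $\delta$ to a map $W\ra\tilde X$. We take $C=IC_\psi$ and $k=N$, using (\ref{split}).
\end{itemize}
In both cases $g^*(a\ot\one)$ is sent to $f^*a$.

By Verdier duality,
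\begin{equation}\label{duality}
H^m(\Gr,A\ot A')^*=\operatorname{Hom}(A,\DD A'[-m]).
\end{equation}
This space is zero if $A,A'\in\pD$ and $m>0$.

\begin{lemm}\label{vanish}
Let $A,A'\in\pD$ and $j\ge0$. If $\ev_1$ and $\ev_2$ have relative position $\le j\psi$ everywhere on $W$, then every integral of degree $>jN$ vanishes on the products $a_1b_2$.
\end{lemm}

\begin{proof}
By (\ref{transport}), an integral of degree $m$ induces a linear form on $H^{m-jN}(\Gr,(A*C_j)\ot A')$, whose value at $(a\ot\one)\cdot b$ is $\int a_1b_2$. This form is zero by (S1) and (\ref{duality}).
\end{proof}

\subsection{Chains of lines.}
Let $W$ be $M_1$ or $M_1\times_XM_1$, the space of chains of $k=1$ or $2$ lines, with end points $\ev_1,\ev_2$. The $i$-th line defines a map $\delta_i:W\ra\tilde X$ as above. Let $\tau_i(p)$ be the integral of $p$ along that line.

\begin{lemm}\label{chains}
Let $A,A'$ be perverse, and let $\int$ be an integral of degree $kN$ on $W$. There is a $\fg^L$-linear map $\Phi:H(A)\ot\fm^{\ot k}\ra H(\DD A')$ such that
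$$(\Phi(a\ot w_1\ot\cdots\ot w_k),b)=\int a_1\,\delta_1^*\tilde w_1\cdots\delta_k^*\tilde w_k\,b_2 .$$
If $w_i=z$ and the other $w_j$ are $\one$, this number is $\int a_1\tau_i(p)b_2$.
\end{lemm}

\begin{proof}
Applying (\ref{transport}) $k$ times, we get a linear form on $H^0(\Gr,(A*IC_\psi^{*k})\ot A')$. By (\ref{duality}) it is a morphism of perverse sheaves $A*IC_\psi^{*k}\ra\DD A'$. By (S2) it induces the required map. This way of turning cycles into invariant tensors is standard; compare \cite{FKK}.

The $i$-th line is the translate of a ruling by its initial point. As $p$ is primitive, its pull-back to the line is the sum of a class from $W$ and of the pull-back of $p$ from the ruling. Hence $\tau_i(p)=\delta_i^*\pi^*\tau_Y$.

The classes $\pi^*\tau_Y$ and $\tilde z$ agree off the exceptional divisor. So $\tau_i(p)-\delta_i^*\tilde z$ comes from a class of degree $2d-2<N$ with support in the closed set $S$ where the two marked points of the $i$-th line coincide. Multiplication by this class turns $\int$ into an integral of degree $>(k-1)N$ on $S$. On $S$ the end points have relative position $\le(k-1)\psi$, and Lemma \ref{vanish} applies.
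\end{proof}

\begin{prop}\label{degreeone}
The contribution of $\int_1$ to $p\star v$ is $\Phi(v\ot z)$, where $\Phi:V_\lambda\ot\fm\ra V_\lambda$ is the unique $\fg^L$-linear map satisfying \textup{(\ref{hw})}.
\end{prop}

\begin{proof}
Apply Lemma \ref{chains} with $k=1$ and $A=A'=IC_\lambda$. The classes $v_\lambda$ and $\one$ come from ordinary cohomology. So $(\Phi(v_\lambda\ot w),\one)$ is the value of the ordinary class $\ev_1^*[\mathrm{pt}]\cdot\delta_1^*\tilde w$ on $\sum q_i\lambda_i[M^i]$. The map $\delta_1$ identifies the fibre of $M^i$ over $t^\lambda$ with $\pi^{-1}Y_i$. This gives (\ref{hw}).

For uniqueness, let $v_\lambda^*$ be the coefficient of $v_\lambda$. The form $v_\lambda^*\circ\Phi$ has weight $-\lambda$ and is killed by $\fn^-$. The subspace $v_\lambda\ot\fm$ generates $V_\lambda\ot\fm$ under $\fn^-$. So (\ref{hw}) determines $v_\lambda^*\circ\Phi$, and this determines $\Phi$ because $V_\lambda$ is irreducible.
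\end{proof}

\section{Curves of higher degree}

\subsection{The boundary.}
For $0<j<e$, let $D_j=M_j\times_XM_{e-j}\subset M_e$ be the locus where a node separates the two marked points, with degree $j$ on the side of the first. Let $\tau'(p)$ and $\tau''(p)$ be the integrals of $p$ along the two sides.

Embed $X$ in a projective space by $\eta$, and extend $p$ to an open neighbourhood $\mathcal U$ of $X$. The spaces of stable maps to $\mathcal U$ are orbifolds, and the forgetful maps between them are proper. There $D_j$ is a smooth divisor. Its Thom class restricts to a class in $H^2_{D_j}(M_e)$, which defines Gysin maps
$$\iota_{j*}:H^k(D_j,\mathcal F)\ra H^{k+2}(M_e,\mathcal F)$$
for any complex $\mathcal F$ on $M_e$.

On $\overline M_{0,4}(\mathcal U,e)$ we have the linear equivalence $D(13|24)\sim D(14|23)$ of \cite{FP}. Multiply it by $\ev_3^*\eta\cdot\ev_4^*p$, push forward to $\overline M_{0,2}(\mathcal U,e)$ and restrict to $M_e$. The first divisor gives $\eta_1\tau(p)+ep_2+\sum j\,\iota_{j*}\tau''(p)$. The second gives $ep_1+\eta_2\tau(p)+\sum(e-j)\iota_{j*}\tau'(p)$. Hence
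\begin{equation}\label{wdvv}
(\eta_2-\eta_1)\,\tau(p)=e\,(p_2-p_1)+\sum_{0<j<e}\iota_{j*}\big(j\,\tau''(p)-(e-j)\,\tau'(p)\big).
\end{equation}

\subsection{A dimension estimate.}
The whole space $M_e$ can be too large. For $X=X_\psi$, attaching $e$ rulings to a contracted component gives a family of dimension $eN-1$, which exceeds $v_e$ if $h\ge3$ and $e$ is large. But the excess is confined to the closed set $S\subset M_e$ where the marked points have relative position $\le(e-1)\psi$.

\begin{lemm}\label{excess}
Let $A,A'\in\pD$ and $e\ge1$. Every integral of degree $m>m_e$ on $M_e$ vanishes on the products $a_1\tau(p)b_2$.
\end{lemm}

\begin{proof}
Consider a stable map outside $S$. By Lemma \ref{position}, no chain of smaller degree joins its marked points. So its source is a chain between these points, each component is mapped birationally onto its image, and the two special points of each component have distinct images.

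Let $P$ be a component of a fibre of $(\ev_1,\ev_2)$ over a pair of relative position $\nu\not\le(e-1)\psi$. For $j=1,\dots,e-1$ in turn, if $P$ meets $D_j$, replace it by a component of $P\cap D_j$. Each step lowers the dimension by at most one. We end with a projective variety $P'$ of chains which all have the same sequence of degrees $e_1,\dots,e_k$.

By Mori's bend and break lemma, there is no nonconstant complete family of integral rational curves through two distinct fixed points. So the map which records the nodes is finite on $P'$. By Lemma \ref{position} and (S1), $\dim P'\le|e\psi-\nu|$. Thus the fibre has dimension at most $e-1+|e\psi-\nu|$.

Using (S1) again, the part of $M_e\setminus S$ over $\Gr_{\mu_1}\times\Gr_{\mu_2}$ has dimension at most $|\mu_1+\mu_2|+eh-1$. On this part, $\mathcal F=\ev_1^*A\ot\ev_2^*A'$ is concentrated in degrees $\le-2|\mu_1+\mu_2|$. Therefore $H^k_c(M_e\setminus S,\mathcal F)=0$ for $k>m_e$, and the integral factors through restriction to $S$.

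After multiplication by $\tau(p)$ it becomes an integral on $S$ of degree $m-2d+2>m_e-N\ge(e-1)N$. We conclude by Lemma \ref{vanish}.
\end{proof}

\subsection{The vanishing theorem.}
The remaining case $m=m_e$ is not a matter of dimension. It uses the following hypothesis.
\begin{equation}\tag{$*$}
\text{There are $n_i>0$ such that $x^*=\textstyle\sum n_iF_i$ annihilates $z$.}
\end{equation}
Rescale the generators to $E_i/\sqrt{n_i}$ and $\sqrt{n_i}F_i$. Then $x^*$ is the adjoint of $x$, for a Hermitian form invariant under the corresponding compact real form. So in any finite-dimensional module,
\begin{equation}\label{adjoint}
\ker x^*\cap\operatorname{im}x=0 .
\end{equation}

\begin{prop}\label{higher}
Assume $(*)$. Let $A,A'$ be perverse and $e\ge2$. Every integral of degree $m_e$ on $M_e$ vanishes on the products $a_1\tau(p)b_2$.
\end{prop}

\begin{proof}
We use induction on $e$, for all $A$ and $A'$ at once. Define an element $u$ of the $\fg^L$-module $\mathcal H=\operatorname{Hom}(H(A),H(\DD A'))$ by
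$$(ua,b)=\int a_1\tau(p)b_2 .$$
It has height $d-eh<0$. Since $x$ belongs to a principal $\mathfrak{sl}_2$ which defines the height grading, it is enough to show that $[x,u]=0$.

Cup product with $\eta$ is self-adjoint, so $([x,u]a,b)=\int a_1(\eta_2-\eta_1)\tau(p)b_2$. Substitute (\ref{wdvv}). As $m_e>eN$, the term $e(p_2-p_1)$ contributes zero by Lemmas \ref{position} and \ref{vanish}. For the other terms, $\int\circ\,\iota_{j*}$ is an integral of degree $m_e-2$ on $D_j$.

Suppose first that $e=2$. Then $D_1$ is the space of chains of two lines, and $m_2-2=2N$. Lemma \ref{chains} gives a $\fg^L$-linear map $\Psi:\fm\ot\fm\ra\mathcal H$ with
\begin{equation}\label{conics}
[x,u]=\Psi(\one\ot z-z\ot\one).
\end{equation}
The right hand side is killed by $x^*$, since $x^*\one=0$ and $x^*z=0$. The left hand side is in the image of $x$. By (\ref{adjoint}), both vanish.

Now let $e\ge3$, and consider the term $\int\iota_{j*}(a_1\tau''(p)b_2)$. Apply (\ref{transport}) between the first marked point and the node, with $C=IC_\psi$ if $j=1$, and $C=C_j$ if $j\ge2$. Compose with pull-back along $D_j\ra M_{e-j}$. We get an integral on $M_{e-j}$, for the pair $(A*C,A')$, of degree
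$$m_e-2-jN=m_{e-j}+2(j-1).$$
Our term is its value on $(a\ot\one)_1\tau(p)b_2$. If $j\ge2$, this is zero by Lemma \ref{excess}. If $j=1$, then $A*C$ is perverse and $e-j\ge2$, so it is zero by induction. The terms with $\tau'(p)$ vanish in the same way, after exchanging the two marked points.
\end{proof}

\subsection{Types $A$, $D$, $E$. End of the proof.}\label{ADE}
Here $h=h_0$, and $\fa$ is spanned by elements of heights $d<h$. Under $\fm=\fg^L$, the identity (\ref{thom}) reads $[x,z]=[y,E_{-\psi}]$. Also $[E_{-\psi},z]=0$, because $z\in\fn^-$. Hence $y+qz$ commutes with $x_q$, that is,
$$\pi_q(y)=y+qz .$$

To check $(*)$ we use Kostant's observation that a cyclic element can be made normal; compare \cite[3.3]{GM}. Choose a highest root vector $E_\psi$ such that $[E_\psi,E_{-\psi}]$ is the coroot $\sum n_iH_i$ of $\psi$. All $n_i$ are positive. With $x^*=\sum n_iF_i$ we have
$$[x+qE_{-\psi},E_\psi+qx^*]=q\sum n_iH_i-q[E_\psi,E_{-\psi}]=0 .$$
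As $\fa_q$ is abelian, $[y+qz,E_\psi+qx^*]=0$ for all $q$. The coefficient of $q^2$ gives $(*)$.

Propositions \ref{degreeone} and \ref{higher} now prove Theorem 1 bis in these types, and Theorem \ref{main} (1). By (\ref{elli}), the linear form in (\ref{hw}) is $\sum\epsilon_iq_i\lambda_i\omega_i$. The action map $v\ot w\mapsto wv$ corresponds to the linear form $\lambda$. So $\Phi$ is $q$ times the action map if and only if $q_i=\epsilon_iq$ whenever $\lambda_i>0$. This proves (2).

Finally, if $\eta\,\star$ is the action of an element of $\fg^L$, then its component $\Phi(\cdot\ot E_{-\psi})$ of height $1-h$ is the action of $qE_{-\psi}$ for some $q$. Since $E_{-\psi}$ generates the adjoint module, $\Phi$ is $q$ times the action map. This proves (3). \qed

\section{Types $A$, $D$, $E$. The equivariant theorem}\label{equiv}

Let $R=H^*_T(\mathrm{pt})$. We use the following results of Yun and Zhu \cite[Lemmas 2.2 and 2.4, \S 5, Theorem 6.1]{YZ}. For perverse $A$ there is a natural isomorphism $H_T(A)=H(A)\ot R$, compatible with convolution. The primitive equivariant lift of $\eta$ acts by $x+\kappa$, for an element $\kappa\in\fh\ot H^2_T(\mathrm{pt})$. The primitive equivariant classes $p_y$ correspond to the elements $y$ of the centralizer $\fa^T$ of $x+\kappa$ in $\fg^L\ot R$.

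Grade $\fg^L\ot R$ by the sum of the height and the polynomial degree. Then $\fa^T$ is generated over $R$ in degrees $d<h$, by the differentials of the basic invariants at the regular element $x+\kappa$.

An \emph{equivariant integral} of degree $m$ on $W$ is a morphism
$$R\Gamma(W,\ev_1^*A\ot\ev_2^*A')\ra\CC[-m]$$
in the equivariant derived category of a point. It induces an $R$-linear form on equivariant cohomology. Using equivariant resolutions, we obtain lifts and define $p\,\star$ on $IH_T(X_\lambda)$ as before.

\begin{theo}
Let $G$ be simply laced and $q_i=\epsilon_iq$. Let $y\in\fa^T$ be homogeneous of degree $d<h$. For all choices of the integrals, $p_y\,\star$ is the action of $y+qz$, where $z$ is the unique element of degree $d-h$ such that $y+qz$ commutes with $x+\kappa+qE_{-\psi}$ for all $q$. In particular, $\eta\,\star$ is the action of $x+\kappa+qE_{-\psi}$.
\end{theo}

\begin{proof}
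The compact torus acts on the loop group by conjugation, so all our constructions are equivariant, as is the relation (\ref{wdvv}). We go through the previous proof.

The operator $x+\kappa$ is injective in negative degrees on $V\ot R$, for any module $V$, as one sees on the term of lowest polynomial degree. The local cohomology of $IC_\psi[-N]$ at the vertex vanishes in degrees $\le N$, so \ref{vector} holds equivariantly. It gives $z\in\fn^-\ot R$ with $[x+\kappa,z]=[y,E_{-\psi}]$. This is the element in the statement.

Lemmas \ref{vanish} and \ref{excess} remain true, because a complex concentrated in degrees $<m$ has no nonzero morphism to $\CC[-m]$, equivariantly or not. Morphisms of perverse sheaves are the same in the two settings. So Lemma \ref{chains} holds, and its map $\Phi$ is the $R$-linear extension of the map attached to the underlying ordinary integral. Hence lines contribute $qz$.

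The proof of Proposition \ref{higher} goes through with $x+\kappa$ in place of $x$, except for the vanishing of the right hand side $\Psi(E_{-\psi}\wedge z)$ of (\ref{conics}). Let $\Lambda$ be the kernel of the bracket $\wedge^2\fg^L\ra\fg^L$. Since $E_{-\psi}\wedge z\in\Lambda\ot R$, it suffices to prove that $\Psi(\Lambda)=0$. By the non-equivariant case, $\Psi$ kills $E_{-\psi}\wedge z_0$ for the vector $z_0$ attached to any $y_0\in\fa$.

These elements generate $\Lambda$, whose structure is known \cite{Ko2}. In type $A_1$ it is zero. In types $D$ and $E$ it is irreducible, and we may take $z_0=x^*$. In type $A_r$, $r\ge2$, it has two non-isomorphic components, with lowest weight vectors $E_{-\psi}\wedge E_{\alpha_1-\psi}$ and $E_{-\psi}\wedge E_{\alpha_r-\psi}$. For the matrix $y_0=x^2$ we have $z_0=xE_{-\psi}+E_{-\psi}x$, and both vectors occur in $E_{-\psi}\wedge z_0$.
\end{proof}

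\section{Types $B$, $C$, $F$, $G$. The twisted cyclic element}\label{twisted}

For $G$ of type $B_r,C_r,F_4,G_2$, let $\fs$ be the Lie algebra of type $A_{2r-1},D_{r+1},E_6,D_4$ respectively. It has Coxeter number $h_0$. Then $\fg^L$ is the fixed subalgebra of a diagram automorphism of $\fs$, of order $2$ or $3$, and $x$ is regular nilpotent in $\fs$. The eigenspace for an eigenvalue $\zeta\ne1$ is isomorphic to $\fm$. Let $E_{-\psi}\in\fs$ correspond to $\one$. We call $x_q=x+qE_{-\psi}$ the twisted cyclic element.

The nodes of $G$ correspond to the orbits of nodes of $\fs$, and $I$ corresponds to the nontrivial orbits. Choose representatives so that adjacent nodes have adjacent representatives. Let $\bar\omega_i,\bar H_i,\bar F_i$ be the corresponding fundamental weights and generators of $\fs$, and put $\bar\lambda=\sum\lambda_i\bar\omega_i$. The $\fs$-module $V_{\bar\lambda}$ contains $V_\lambda$ with multiplicity one. Let $\mathrm{pr}$ be the $\fg^L$-linear projection onto it.

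\begin{theo}
The vector $E_{-\psi}$ can be normalized, independently of $\lambda$, so that the following holds when $q_i=\epsilon_iq$. For $y\in\fa$ of height $d<2h-h_0$, the element $y+qz$ of $\fs$ commutes with $x_q$, and
$$p_y\star v=\mathrm{pr}\big((y+qz)v\big).$$
In particular $\eta\star v=\mathrm{pr}(x_qv)$ for every $\lambda$.
\end{theo}

\begin{proof}
The bracket $[E_{-\psi},z]$ has height $d+1-2h<1-h_0$, so it is zero. Together with (\ref{thom}), this shows that $y+qz$ commutes with $x_q$.

Let $E_\psi$ be a highest weight vector in the $\zeta^{-1}$-eigenspace. By invariance of the Killing form, we can scale it so that $[E_\psi,E_{-\psi}]$ is the coroot $\sum n_iH_i$ of $\psi$. As in \ref{ADE}, the element $E_\psi+qx^*$ commutes with $x_q$. The latter is regular in $\fs$, being the sum of $x$ and an element of the opposite Borel subalgebra. So its centralizer is abelian, and $(*)$ follows as before. With Propositions \ref{degreeone} and \ref{higher}, this completes the proof of Theorem 1 bis.

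It remains to identify $\Phi$. Let $w\mapsto w^\natural$ be the projection of $\fs$ onto $\fm$. The vectors $x\bar F_i^\natural=\bar H_i^\natural$, for $i\in I$, form a basis of $\fm_0$. So Lemma \ref{signs} gives $\ell_i=c_i\bar\omega_i|_{\fm_0}$ with $c_i\neq0$. For adjacent $i,j\in I$ we have $x^2[\bar F_i,\bar F_j]^\natural=\bar H_j^\natural-\bar H_i^\natural$, whence $c_j=-c_i$. Normalize so that $c_i=\epsilon_i$. The $\bar\omega_i$ with $i\notin I$ vanish on $\fm_0$, so the linear form in (\ref{hw}) is $q\bar\lambda|_{\fm_0}$. The map $v\ot w\mapsto q\,\mathrm{pr}(wv)$ has the same linear form, hence equals $\Phi$.
\end{proof}

\section{Two examples}

\subsection{The cone over the flag threefold.}\label{unsigned}
Let $G=PGL_3$ and $\lambda=\psi$, so that $V_\lambda=\mathfrak{sl}_3=S^{(2,1)}\CC^3$. Take $\epsilon_1=1$ and $x=E_{12}+E_{23}$. The case of $\PP^2$ shows that $E_{-\psi}=E_{31}$. There are two families of lines. With $q_1=q$ and $q_2=-q$ we get $\eta\star v=[x_q,v]$.

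Now count lines without signs, with $q_1=q_2=q$. The linear form in (\ref{hw}) is $q(\omega_1-\omega_2)$. It corresponds to the symmetric product on $\mathfrak{sl}_3$, so
$$\eta\star v=[x,v]+q\big(E_{31}v+vE_{31}-\tfrac23\operatorname{tr}(E_{31}v)\big).$$
The cube of this operator has trace $18q$, while the cube of any $\operatorname{ad}w$ has trace zero. After the substitution $q=u^3$ and the gauge transformation given by the grading, the operator at $q=1$ becomes, up to a factor $3$, the leading term of the connection at infinity. Its eigenvalues are therefore formal invariants. So the unsigned connection is not isomorphic to $S^{(2,1)}QH(\PP^2)$, even after rescaling $q$.

\subsection{The cone over the Veronese threefold.}\label{counter}
Let $G$ be of type $C_2$ and $\lambda=\psi$. Then $Y=\PP^3$ in its quadratic embedding, $X=\PP(1,1,1,1,2)$, and $IH(X)=H^*(X)$. We have $h=3$ and $h_0=4$. Since $\lambda_i=0$ for the long node, $\eta\,\star=x$ has no quantum correction at all.

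The only height excluded by Theorem 1 bis is $d=3$. The corresponding class $p$ restricts to a nonzero multiple of the class of a conic in $X$. A curve of degree two through the vertex is a union of rulings, so it cannot meet a general point and two general conics. A conic avoiding the vertex is given by a line in $\PP^3$ and a section of $\cO(2)$ on it. One line of $\PP^3$ passes through a general point and meets two general lines, and the three incidence conditions then determine the section.

Thus $\langle\mathrm{pt},p,p\rangle_2\ne0$ for any virtual class that is a nonzero multiple of the fundamental class on the locus of curves avoiding the vertex. So $p\,\star$ has a nonzero component of height $-3$, and it does not commute with $\eta\,\star=x$. Outside types $A$, $D$, $E$, conics can therefore contribute, and the quantum products by primitive classes need not come from any commutative algebra.

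\end{document}
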